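\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of global existence for\\
Klein--Gordon systems with different speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Germain proved that small, smooth, localized solutions of a quadratic Klein--Gordon system with two speeds in dimension three are global, decay like $t^{-1/2}$ in $L^3$, and scatter. We give a short proof of this theorem, which does not need the hypothesis that the resonances be separated. On each dyadic time interval we replace the solution by a free wave, and we bound the interaction of two free waves by the Cauchy--Schwarz inequality.
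\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

We study small solutions $u=(u^1,\dots,u^d):\R\times\R^3\to\R^d$ of
\begin{equation}\label{KG}
\left\{\begin{array}{l}
(\partial_t^2-c_k^2\Delta+1)u^k=Q^k(u),\qquad k=1,\dots,d,\\[2pt]
(u,\partial_tu)(0)=(u_0,u_1).
\end{array}\right.
\end{equation}
The speeds $c_k$ are arbitrary positive numbers, and $Q$ is smooth with $Q(u)=O(|u|^2)$ near the origin. The system considered by Germain~\cite{G} has two components, with speeds $1$ and $c$.

\subsection{Earlier results}

\subsubsection{One speed}
In dimension three, a quadratic nonlinearity lies exactly at the threshold where decay estimates for the linear equation cease to give global existence. Klainerman~\cite{K} overcame this with vector fields, and Shatah~\cite{S} with normal forms.

\subsubsection{Several speeds}
With different speeds, the components have no common Lorentz invariance and normal forms become singular. Germain~\cite{G} proved global existence and scattering when no frequency is both produced by a space-time resonance and fed into one. His argument propagates five norms, two of them for the frequencies that resonances do not produce. It combines normal forms, cut-offs that shrink in time around the resonant set, and bounds for the resulting singular bilinear multipliers.

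Ionescu and Pausader~\cite{IP} removed the separation hypothesis. Their norm has two components, the main one corresponding to a weight $|x|^{1+\beta}$ with $\beta>0$. Deng~\cite{D} then allowed arbitrary masses, for data with many rotational derivatives. Both papers treat quasilinear systems and prove integrable decay in $L^\infty$, by considerably longer arguments. We do not recover those conclusions. Our aim is an elementary proof of the theorem of~\cite{G}, for the same data.

\subsection{Space-time resonances}

In Fourier variables, the interaction of two waves is an integral in $(s,\eta)$ with phase $s\phi(\xi,\eta)$. Its stationary points form the space-time resonant set
\[
\mathcal R=\{\phi=0,\ \partial_\eta\phi=0\}.
\]
This point of view is due to Germain, Masmoudi and Shatah~\cite{GMS} and to Gustafson, Nakanishi and Tsai~\cite{GNT}. We use two properties of $\mathcal R$: on this set $\partial_\eta^2\phi$ is invertible and $\partial_\xi\phi\neq0$. The role of the first was identified in~\cite{IP}. Both are hypotheses in the work of Bernicot and Germain~\cite{BG} on the interaction of free waves, which is the closest antecedent of Proposition~\ref{bil} below.

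Several other ingredients are borrowed. The dyadic decomposition of the profile in physical space comes from~\cite{IP}. A logarithmic correction of the weight and Schur's test both appear in~\cite{D}. The use of Cauchy--Schwarz with transversality goes back to bilinear Strichartz estimates~\cite{Bo}, and the trace bound in~\eqref{J1} is of Agmon--H\"ormander type~\cite{AH}. The simplification comes from the choice of the norm~\eqref{X}, and from the reduction to free waves that this norm permits.

\subsection{Notation}

\begin{itemize}
\item $\jb{\xi}_a=\sqrt{1+a^2|\xi|^2}$ and $\jb\xi=\jb\xi_1$. The operator $\Lambda$ acts on the $k$-th component as $\jb D_{c_k}$, and $\|g\|_{W^{s,p}}=\|\jb D^sg\|_p$.
\item $\cH^s=H^s\times H^{s-1}$ is the space of real Cauchy data $F=(F_0,F_1)$. We set $F^\sharp=F_0-i\Lambda^{-1}F_1$ and $\|F\|_{\cH^s}=\|F^\sharp\|_{H^s}$.
\item $S(t)$ is the linear flow on Cauchy data and $S_0(t)$ is its first component. Thus $(S(t)F)^\sharp=e^{it\Lambda}F^\sharp$ and $S_0(t)F=\operatorname{Re}e^{it\Lambda}F^\sharp$. In particular $S(t)$ is an isometry of $\cH^s$.
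\item $\chi$ is smooth and radial, $0\le\chi\le1$, $\chi=1$ for $|x|\le1$, and $\chi=0$ for $|x|\ge2$. We write $\chi_R=\chi(\cdot/R)$. Multiplication by $\chi_R$ is bounded on $\cH^s$, uniformly in $R\ge1$.
\item The dyadic numbers are $1,2,4,\dots$ We set $\psi_1=\chi_1$, and $\psi_R=\chi_R-\chi_{R/2}$ for dyadic $R\ge2$.
\item Implicit constants depend only on $N$, $Q$ and the speeds.
\end{itemize}

\section{Main result and outline of the proof}

\subsection{The theorem}

\begin{thm}\label{main}
Let $N\ge200$ be an integer. There is $\epsilon_0>0$ such that, if
\[
\epsilon:=\|u_0\|_{H^N}+\|u_1\|_{H^{N-1}}+\big\||x|u_0\big\|_2+\big\||x|\,|D|^{-1}u_1\big\|_2\le\epsilon_0,
\]
then \eqref{KG} has a unique global solution $U=(u,\partial_tu)\in C(\R;\cH^N)$. It satisfies
\[
\|U(t)\|_{\cH^N}\lesssim\epsilon,\qquad \|u(t)\|_3\lesssim\epsilon\jb t^{-1/2},
\]
and there are $F_\pm\in\cH^N$ such that $\|U(t)-S(t)F_\pm\|_{\cH^N}\to0$ as $t\to\pm\infty$.
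\end{thm}

For $d=2$ this contains the main theorem of~\cite{G}, with no separation condition. The proof takes from the literature only the linear dispersive estimate, finite speed of propagation, and the usual product and composition estimates. They are stated in Section~\ref{tools}.

\subsection{Ideas of the proof}

\subsubsection{One weak weight}
Decay in $L^3$ needs much less than a full power of $|x|$. Besides its Sobolev norm, we control only the $L^2$ size of the profile $F(t)=S(-t)U(t)$ outside the ball of radius $R$, which will be about $R^{-2/3}$. By finite speed of propagation, it is enough to show that $F$ changes by about $T^{-2/3}$ in $L^2$ between times $T$ and $2T$.

\subsubsection{Freezing the profile}
On $[T,2T]$ the solution acts as a potential of size $T^{-1/20}$ in Duhamel's formula. We may therefore replace $F(t)$ by $F(T)$, and discard the parts of $F(T)$ at very large distance or frequency. What remains is the interaction of two free waves. Its time integral can be evaluated directly, so no normal form is needed.

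\subsubsection{The interaction of free waves}
Two pieces of the profile at distances $R_1\le R_2$ from the origin meet at time $T$ only if their velocities agree up to $\rho=\max(R_2/T,T^{-1/2})$. The Cauchy--Schwarz inequality then bounds their interaction by $\min\{(\rho R_1)^{1/2},(\rho R_1)^{3/2}\}$, up to a logarithm. For a pure power weight this is borderline when $R_1R_2=T$. We put a factor $(\log R)^{-2}$ in the decay rate of the profile. It occurs twice in the input and once in the output, and so pays for the logarithmic losses.

\section{Resonances and the interaction of free waves}

\subsection{Duhamel's formula and the phases}

After a dilation in $x$ we may assume that all $c_k\le1$. Then $S(t)$ enlarges supports by at most $|t|$. The profile solves
\begin{equation}\label{duh}
F(t)=F(0)+\int_0^tS(-s)\big(0,Q(u(s))\big)\,ds,\qquad u(s)=S_0(s)F(s).
\end{equation}
To describe one quadratic interaction, fix three of the speeds, $a_0,a_1,a_2$, not necessarily distinct, and three signs. Put
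\[
\omega_j=\pm\jb{\,\cdot\,}_{a_j},\qquad v_j=\nabla\omega_j,\qquad \zeta=\xi-\eta,
\]
\[
\phi(\xi,\eta)=\omega_1(\eta)+\omega_2(\zeta)-\omega_0(\xi),\qquad
\sigma(\xi,\eta)=\partial_\eta\phi=v_1(\eta)-v_2(\zeta).
\]
Each $v_j$ is injective and has bounded derivatives of all orders. Direct computation gives
\begin{equation}\label{ident}
|v_j|^2=a_j^2(1-\omega_j^{-2}),\qquad
\omega_j(\xi)-\xi\cdot v_j(\xi)=\frac1{\omega_j(\xi)},\qquad
\nabla v_j=\frac{a_j^2I-v_j\otimes v_j}{\omega_j}.
\end{equation}
Thus $\nabla v_j$ has the eigenvalue $a_j^2/\omega_j^3$ along $v_j$, and $a_j^2/\omega_j$ in the orthogonal directions.

\subsection{The resonant set}

The following lemma contains all the geometry that we need. It is proved in the Appendix.

\begin{lem}\label{geom}
There are finitely many closed balls $\mathcal B\subset\R^6$ with the following properties.
\begin{itemize}
\item[(i)] Outside their union, $|\phi|+|\sigma|\gtrsim(1+|\eta|+|\zeta|)^{-4}$.
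\item[(ii)] On each ball, $|v_1(\eta)-v_0(\xi)|\gtrsim1$.
\item[(iii)] Parametrize by $\eta$ a slice of one of the balls on which either $\xi$ or $\zeta$ is constant. Then there is $\eta_*$, depending on the slice, such that $|\sigma|\gtrsim|\eta-\eta_*|$ on the slice.
\end{itemize}
\end{lem}

\subsection{A bilinear bound}

\begin{prop}\label{bil}
Let $2\le T\le t\le2T$ and $1\le R_1\le R_2\le T^{19/20}$, and set
\[
\rho=\max(R_2/T,\,T^{-1/2}),\qquad K=T^{1/200}.
\]
Suppose that $\widehat g_j$ is supported in $\{|\xi|\le2K\}$ and that $\|\jb{x/R_j}^{42}g_j\|_2\le1$, for $j=1,2$. Then
\[
B=\int_T^te^{-is\omega_0(D)}\big(e^{is\omega_1(D)}g_1\cdot e^{is\omega_2(D)}g_2\big)\,ds
\]
satisfies
\begin{equation}\label{bilest}
\|B\|_2\lesssim\log T\,\min\big\{(\rho R_1)^{1/2},(\rho R_1)^{3/2}\big\}+T^{1/30}\rho^{3/2}.
\end{equation}
\end{prop}

\begin{proof}
\underline{A pointwise bound.} Up to a constant,
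\[
\widehat B(\xi)=\int_T^t\!\!\int e^{is\phi}\,\widehat g_1(\eta)\widehat g_2(\xi-\eta)\,d\eta\,ds.
\]
Let $z=\sigma/\rho$ and $\mathcal D=(T\rho)^{-1}\nabla_\eta$. The operator $\jb z^{-2}(1-i\frac Ts\,z\cdot\mathcal D)$ leaves $e^{is\phi}$ unchanged. Since $T\rho\ge T\rho^2\ge1$, we have $|\mathcal D^\gamma z|\lesssim1$ for $\gamma\ne0$. Hence $\jb z^{-2}$, $z\jb z^{-2}$ and all their $\mathcal D$-derivatives are $O(\jb z^{-1})$. Integrating by parts 40 times, we write $\widehat B$ as a finite sum of terms
\[
\int\Big(\int_T^te^{is\phi}(T/s)^n\,ds\Big)\,b(\xi,\eta)\,\widehat h_1(\eta)\widehat h_2(\zeta)\,d\eta,
\]
where $|b|\lesssim\jb z^{-40}$, $h_j=(x/T\rho)^{\gamma_j}g_j$ and $n,|\gamma_j|\le40$. Because $T\rho\ge R_j$, we have $\|\jb{x/R_j}^2h_j\|_2\le1$. Consequently
\begin{equation}\label{h}
\|h_j\|_2\le1,\qquad\|\nabla\widehat h_1\|_2\lesssim R_1,\qquad
\|\widehat h_1\|_\infty\lesssim\|h_1\|_1\lesssim R_1^{3/2}.
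\end{equation}
The time integral is $O(\min(T,|\phi|^{-1}))$. It therefore suffices to estimate in $L^2_\xi$ the function
\begin{equation}\label{pos}
\int W\,|\widehat h_1(\eta)|\,|\widehat h_2(\zeta)|\,d\eta,\qquad
W=\frac T{1+T|\phi|}\,\jb{\sigma/\rho}^{-40}\,\mathbf 1_{|\eta|,|\zeta|\le2K}.
\end{equation}
We restrict $W$ first to the complement of the balls of Lemma~\ref{geom}, and then to each ball.

\medskip\noindent
\underline{Outside the balls.} By Lemma~\ref{geom}(i), either $|\phi|\gtrsim K^{-4}$, or $|\sigma|/\rho\gtrsim K^{-4}T^{1/20}=T^{3/100}$. In the second case $T\jb{\sigma/\rho}^{-38}\lesssim1$. So in both cases $W\lesssim K^4\jb{\sigma/\rho}^{-2}$. By Cauchy--Schwarz in $\eta$ and \eqref{h}, the squared $L^2$ norm of \eqref{pos} is at most
\[
\iint W^2|\widehat h_2(\zeta)|^2\,d\eta\,d\zeta
\lesssim K^8\sup_\zeta\int_{|\eta|\le2K}\Big\langle\frac{v_1(\eta)-v_2(\zeta)}\rho\Big\rangle^{-4}d\eta
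\lesssim K^{13}\rho^3.
\]
In the last step we changed variables to $v_1(\eta)$, using $|\det\nabla v_1|\gtrsim K^{-5}$. As $K^{13/2}\le T^{1/30}$, this gives the second term of \eqref{bilest}.

\medskip\noindent
\underline{On a ball.} Apply Cauchy--Schwarz in $\eta$ with the weight $|\sigma|$, and integrate in $\xi$. The squared $L^2$ norm of \eqref{pos} is at most $J_1J_2$, where
\[
J_1=\sup_\xi\int W|\sigma|\,|\widehat h_1(\eta)|^2\,d\eta,\qquad
J_2=\sup_\zeta\int\frac W{|\sigma|}\,d\eta.
\]
The integrals are over slices of the ball, with $\xi$ fixed in $J_1$ and $\zeta$ fixed in $J_2$. We estimate both by Lemma~\ref{lines}, in terms of
\begin{equation}\label{bracket}
[H]=\sum_{j=1}^3\int_{\R^2}\sup_{\eta_j}H(\eta)\,d\eta',
\end{equation}
where $\eta'$ denotes the two coordinates other than $\eta_j$.

For fixed $\xi$, the gradient of $\phi$ is $\sigma$. Lemmas~\ref{lines} and~\ref{geom}(iii) give
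\begin{equation}\label{J1}
J_1\lesssim\log T\,\sup_{\eta_*}\Big[\Big\langle\frac{\eta-\eta_*}\rho\Big\rangle^{-40}|\widehat h_1|^2\Big]
\lesssim\log T\,\min(R_1,\ \rho^2R_1^3).
\end{equation}
The bound $R_1$ follows from \eqref{h} and $\sup_{\eta_j}|\widehat h_1|^2\le2\int|\widehat h_1||\partial_j\widehat h_1|\,d\eta_j$. The bound $\rho^2R_1^3$ follows from the estimate of $\|\widehat h_1\|_\infty$ in \eqref{h}.

For fixed $\zeta$, the gradient of $\phi$ is $v_1(\eta)-v_0(\xi)$, which is bounded below by Lemma~\ref{geom}(ii). The same two lemmas give
\[
J_2\lesssim\log T\int_{\R^2}\frac{\jb{\eta'/\rho}^{-40}}{|\eta'|}\,d\eta'\lesssim\rho\log T.
\]
Thus $(J_1J_2)^{1/2}$ is bounded by the first term of \eqref{bilest}.
\end{proof}

\section{Proof of the main theorem}

\subsection{The a priori estimate}

Let $m(R)=R^{-2/3}(1+\log R)^{-2}$, and let $X$ be the Banach space with norm
\begin{equation}\label{X}
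\|F\|_X=\|F\|_{\cH^N}+\sup_{R\ge1}\frac{\|(1-\chi_R)F\|_{\cH^0}}{m(R)}.
\end{equation}
For $R\ge1$ (dyadic in the case of $\psi_R$) we clearly have
\begin{equation}\label{pieces}
\|\chi_RF\|_X\lesssim\|F\|_X,\qquad\|\psi_RF\|_{\cH^0}\lesssim m(R)\|F\|_X.
\end{equation}
This norm controls the decay of free waves. We show in Lemma~\ref{linear} that
\begin{equation}\label{decay}
\|S_0(t)F\|_{10/3}\lesssim\jb t^{-3/5}\|F\|_X.
\end{equation}

\begin{prop}\label{apriori}
Let $F$ solve \eqref{duh} on $[0,t_*]$, with $\|F(t)\|_X\le\delta$ on this interval. If $\delta$ is small enough, then $\|F(t)-F(0)\|_X\lesssim\delta^2$ on $[0,t_*]$. The smallness threshold and the constant do not depend on $t_*$.
\end{prop}

\subsection{Reduction to dyadic time intervals}

Let $I_1=[0,2]$, and $I_T=[T,2T]$ for dyadic $T\ge2$. We intersect all these intervals with $[0,t_*]$. For $t\in I_T$, put $E_T(t)=F(t)-F(\min I_T)$. In Section~\ref{secap} we prove that
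\begin{subequations}
\begin{align}
\|E_T(t)\|_{\cH^N}&\lesssim\delta^2T^{-1/20},\label{Ea}\\
\|(1-\chi_R)E_T(t)\|_{\cH^0}&\lesssim\delta^2T^{-1/20}m(R)\qquad\text{if }R\ge8T,\label{Eb}\\
\|E_T(t)\|_{\cH^0}&\lesssim\delta^2m(T).\label{Ec}
\end{align}
\end{subequations}
Proposition~\ref{apriori} follows by summing in $T$. Indeed, \eqref{Ea} controls the Sobolev part of the norm, and for the other part
\[
\sum_{T\le R/8}T^{-1/20}m(R)+\sum_{T>R/8}m(T)\lesssim m(R).
\]

\subsection{From the a priori estimate to the theorem}

\underline{The data.} Let $g=|D|^{-1}u_1$. Splitting at $|x|=1$ and using Sobolev's inequality, we get $\|g\|_2\lesssim\|g\|_6+\|xg\|_2\lesssim\epsilon$. Since $\nabla\widehat u_1=|\xi|\nabla\widehat g+\frac\xi{|\xi|}\widehat g$, it follows that $\|xF(0)\|_{\cH^0}\lesssim\epsilon$. The function $(1-\chi_R)x/|x|^2$ and its gradient are $O(1/R)$, so $\|(1-\chi_R)F(0)\|_{\cH^0}\lesssim\epsilon/R$. Hence $\|F(0)\|_X\le C_0\epsilon$ for some constant $C_0$.

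\medskip\noindent
\underline{Local theory.} If $R\ge4\max(1,|t|)$, finite speed of propagation gives $(1-\chi_R)S(t)\chi_{R/4}=0$. Therefore $S(t)$ is bounded on $X$, locally uniformly in $t$. The map $U\mapsto(0,Q(u))$ is Lipschitz on bounded subsets of $X$. For the Sobolev part of the norm this is standard, and for the other part it follows from the pointwise bound $|Q(u)-Q(u')|\lesssim|u-u'|$. Picard iteration in \eqref{duh}, with the integral taken in $\cH^N$, gives a local solution $F$ that is continuous with values in $X$. It extends as long as $\|F(t)\|_X$ stays bounded. Uniqueness in $C_t\cH^N$ follows from Gronwall's inequality.

\medskip\noindent
\underline{Conclusion.} If $\epsilon_0$ is small, Proposition~\ref{apriori} improves the bound $\|F\|_X\le3C_0\epsilon$ on $[0,t_*]$ to $\|F\|_X\le2C_0\epsilon$. By continuity the solution exists for all $t\ge0$, with $\|F(t)\|_X\lesssim\epsilon$. This gives the $\cH^N$ bound, and \eqref{decay} gives
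\[
\|u(t)\|_3\le\|u(t)\|_2^{1/6}\|u(t)\|_{10/3}^{5/6}\lesssim\epsilon\jb t^{-1/2}.
\]
By \eqref{Ea}, $F(t)$ converges in $\cH^N$ as $t\to+\infty$, which is the scattering statement. Negative times follow by time reversal.\qed

\section{Proof of the a priori estimate}\label{secap}

Write $Q(u)=V(u)u$, with $V$ a smooth matrix-valued function and $V(0)=0$. The hypothesis of Proposition~\ref{apriori} and \eqref{decay} give
\begin{equation}\label{ubounds}
\|u(s)\|_\infty\lesssim\delta,\qquad\|u(s)\|_{10/3}\lesssim\delta T^{-3/5}\qquad(s\in I_T).
\end{equation}
We also use the following bound from Lemma~\ref{linear}: for every interval $I\subset I_T$ and every $n\ge0$,
\begin{equation}\label{str}
\Big\|\int_IS(-s)(0,G(s))\,ds\Big\|_{\cH^n}\lesssim T^{11/20}\sup_{s\in I}\|G(s)\|_{W^{n,5/4}}.
\end{equation}
The exponents fit together because $\frac45=\frac3{10}+\frac12$ and $\frac{11}{20}-\frac35=-\frac1{20}$.

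\subsection{The Sobolev estimate \eqref{Ea}}

By \eqref{prod} and \eqref{ubounds},
\[
\|Q(u)\|_{W^{N,5/4}}\lesssim\|u\|_{10/3}\|u\|_{H^N}\lesssim\delta^2T^{-3/5}.
\]
Now apply \eqref{str} with $n=N$.

\subsection{The exterior estimate \eqref{Eb}}

Let $s\in I_T$, so that $s\le R/4$. Split $u=u'+u''$, where $u'(s)=S_0(s)\chi_{R/4}F(s)$. Then $u'(s)$ is supported in $\{|x|\le3R/4\}$. Hence $S(-s)(0,V(u)u')$ is supported in $\{|x|\le R\}$, and does not contribute to $(1-\chi_R)E_T$. For the other term,
\[
\|V(u)u''\|_{5/4}\lesssim\|u\|_{10/3}\|(1-\chi_{R/4})F(s)\|_{\cH^0}\lesssim\delta^2T^{-3/5}m(R).
\]
Now apply \eqref{str} with $n=0$.

\subsection{The $L^2$ estimate \eqref{Ec}}

The case $T=1$ follows from \eqref{Ea}, so let $T\ge2$. Let $L$ be the largest dyadic number not exceeding $T^{19/20}$, and let $P=\chi(D/K)$ with $K=T^{1/200}$. We compare $u$ with the free wave
\[
w(s)=S_0(s)P\chi_LF(T).
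\]
Let $Q_2$ be the quadratic Taylor polynomial of $Q$.

\subsubsection{The contribution of the free wave}
We claim that, for $t\in I_T$,
\begin{equation}\label{free}
\Big\|\int_T^tS(-s)\big(0,Q_2(w(s))\big)\,ds\Big\|_{\cH^0}\lesssim\delta^2m(T).
\end{equation}
We have $w(s)=\operatorname{Re}\sum_{R\le L}e^{is\Lambda}g_R$, where $g_R=P(\psi_RF(T))^\sharp$. Since $\psi_R$ is supported in $\{|x|\le2R\}$, \eqref{pieces} gives $\|x^\gamma\psi_RF(T)\|_{\cH^0}\lesssim\delta R^{|\gamma|}m(R)$. The derivatives of the symbol of $P$ are $O(1)$, and those of the symbol of $\Lambda^{-1}$ are $O(\jb\xi^{-1})$. Leibniz's rule in $\xi$ therefore gives
\[
\|\jb{x/R}^{42}g_R\|_2\lesssim\delta\,m(R).
\]
Expand $Q_2(w)$, recall that $(0,G)^\sharp=-i\Lambda^{-1}G$, and discard the bounded operator $\Lambda^{-1}$. Each resulting term is of the form treated in Proposition~\ref{bil}, where $g_1,g_2$ are components of $g_{R_1},g_{R_2}$ or of their conjugates. It remains to show that the right side of \eqref{bilest}, multiplied by $m(R_1)m(R_2)$ and summed over dyadic $R_1\le R_2\le L$, is $O(m(T))$.

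The second term of \eqref{bilest} contributes at most a constant times
\[
T^{1/30}\sum_{R_2\le L}\rho^{3/2}R_2^{-2/3}\lesssim T^{1/30}\big(T^{-3/4}+T^{-3/2}L^{5/6}\big)\lesssim T^{-27/40}\lesssim m(T).
\]

For the first term, suppose that $R_2<T^{1/2}$, so that $\rho=T^{-1/2}$. Since $\frac32>\frac43$, the sums are dominated by their largest scales:
\[
\log T\sum_{R_1\le R_2<T^{1/2}}(\rho R_1)^{3/2}m(R_1)m(R_2)\lesssim\log T\;m(T^{1/2})^2\lesssim m(T).
\]

Finally, suppose that $T^{1/2}\le R_2\le L$, so that $\rho=R_2/T$. Since $\frac12<\frac23<\frac32$, the sum in $R_1$ is dominated by the scale $1/\rho$:
\[
\sum_{R_1}\min\big\{(\rho R_1)^{1/2},(\rho R_1)^{3/2}\big\}\,m(R_1)\lesssim m(T/R_2).
\]
Both $R_2$ and $T/R_2$ are at least $T^{1/20}$, so $m(R_2)m(T/R_2)\lesssim T^{-2/3}(\log T)^{-4}$. There are $O(\log T)$ values of $R_2$, and one more factor $\log T$ in \eqref{bilest}. The total is $O(T^{-2/3}(\log T)^{-2})$, which proves \eqref{free}.

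\subsubsection{The remainder}
Let $A=\sup_{t\in I_T}\|E_T(t)\|_{\cH^0}$, which is finite. For $s\in I_T$,
\[
u(s)-w(s)=S_0(s)\big[E_T(s)+(1-P)F(T)+P(1-\chi_L)F(T)\big].
\]
As $N\ge200$, this gives
\[
\|u-w\|_2\lesssim A+\delta K^{-N}+\delta\,m(L)\lesssim A+\delta T^{-19/30}.
\]
The operator $P$ commutes with the flow and is uniformly bounded on $L^{10/3}$. Hence $\|w\|_{10/3}\lesssim\delta T^{-3/5}$, by \eqref{pieces} and \eqref{decay}. Also, by \eqref{ubounds},
\[
\|u^2\|_2\le\|u\|_{10/3}^{5/3}\|u\|_\infty^{1/3}\lesssim\delta^2T^{-1}.
\]
Since $|Q(u)-Q_2(w)|\lesssim(|u|+|w|)|u-w|+|u|^3$, H\"older's inequality yields
\[
\|Q(u)-Q_2(w)\|_{5/4}\lesssim\delta T^{-3/5}\big(A+\delta T^{-19/30}\big).
\]
Combining this with \eqref{str} and \eqref{free}, we obtain
\[
A\lesssim\delta^2m(T)+\delta T^{-1/20}A+\delta^2T^{-41/60}.
\]
The middle term is absorbed when $\delta$ is small, and $T^{-41/60}\lesssim m(T)$ because $\frac{41}{60}>\frac23$. This proves \eqref{Ec}, and with it Proposition~\ref{apriori}.\qed

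\section{Auxiliary estimates}\label{tools}

\subsection{The linear Klein--Gordon flow}

We use the classical dispersive estimate (see \cite{Br,GV}): for $2\le p<\infty$ and $t\neq0$,
\begin{equation}\label{disp}
\|e^{it\Lambda}g\|_p\lesssim|t|^{-3(\frac12-\frac1p)}\|g\|_{W^{5(\frac12-\frac1p),\,p'}}.
\end{equation}

\begin{lem}\label{linear}
The estimates \eqref{decay} and \eqref{str} hold.
\end{lem}

\begin{proof}
For $|t|\le1$, \eqref{decay} follows from Sobolev's inequality. For $|t|\ge1$, apply \eqref{disp} with $p=10/3$, and then H\"older's inequality on the support of $\psi_R$:
\[
|t|^{3/5}\|S_0(t)F\|_{10/3}\lesssim\sum_R\big(\|\psi_RF_0\|_{W^{1,10/7}}+\|\psi_RF_1\|_{10/7}\big)\lesssim\sum_RR^{3/5}\|\psi_RF\|_{\cH^1}.
\]
Interpolation between $\cH^0$ and $\cH^N$ gives $\|\psi_RF\|_{\cH^1}\lesssim m(R)^{1-1/N}\|F\|_X$. The sum converges because $\frac23(1-\frac1N)>\frac35$.

It is enough to prove \eqref{str} for $n=0$. The square of its left side is
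\[
\iint_{I\times I}\big\langle e^{i(s'-s)\Lambda}\Lambda^{-2}G(s),G(s')\big\rangle\,ds\,ds'
\lesssim\iint_{I\times I}\frac{\|G(s)\|_{5/4}\|G(s')\|_{5/4}}{|s-s'|^{9/10}}\,ds\,ds'.
\]
Here we used \eqref{disp} with $p=5$, whose loss of $3/2$ derivatives is covered by $\Lambda^{-2}$. The right side is $\lesssim|I|^{11/10}\sup_I\|G\|_{5/4}^2$, and $|I|\le2T$.
\end{proof}

\subsection{Products}

We use the standard product and composition estimates (see \cite[Chapter~2]{T}):
\[
\|fg\|_{W^{N,5/4}}\lesssim\|f\|_{10/3}\|g\|_{H^N}+\|f\|_{H^N}\|g\|_{10/3},\qquad\|V(u)\|_{H^N}\lesssim\|u\|_{H^N}.
\]
The second holds for smooth $V$ with $V(0)=0$, provided $\|u\|_\infty\lesssim1$. For such $u$, they give
\begin{equation}\label{prod}
\|Q(u)\|_{W^{N,5/4}}\lesssim\|u\|_{10/3}\|u\|_{H^N}.
\end{equation}

\subsection{Integration across level sets}

\begin{lem}\label{lines}
Let $\Phi(\eta)=\pm\jb{\eta-p}_a\pm\jb{\eta-q}_b+C$, and let $\Omega\subset\R^3$ be a compact set on which $|\Phi|\le M$. Then, for $H\ge0$ and with the notation \eqref{bracket},
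\[
\int_\Omega\frac{T|\nabla\Phi|}{1+T|\Phi|}\,H\,d\eta\le8\log(1+MT)\,[\mathbf 1_\Omega H].
\]
\end{lem}

\begin{proof}
On a line parallel to the $j$-th axis, $\Phi-C=\pm\sqrt{q_1}\pm\sqrt{q_2}$, where $q_1,q_2$ are quadratic polynomials in $\eta_j$. The equation $\Phi-C=y$ implies $(y^2-q_1-q_2)^2=4q_1q_2$. For all but at most four values of $y$, this is a nontrivial equation of degree at most four in $\eta_j$. So $\Phi$ takes almost every value at most four times on the line, and a change of variables gives
\[
\int_{|\Phi|\le M}\frac{T|\partial_j\Phi|}{1+T|\Phi|}\,d\eta_j\le4\int_{-M}^M\frac{T\,dy}{1+T|y|}=8\log(1+MT).
\]
Multiply by $\sup_{\eta_j}\mathbf 1_\Omega H$, integrate in $\eta'$, and use $|\nabla\Phi|\le\sum_j|\partial_j\Phi|$.
\end{proof}

\appendix
\section{Study of the resonances: proof of Lemma~\ref{geom}}

We write $\omega_0,\omega_1,\omega_2$ and $v_0,v_1,v_2$ for the values at $\xi,\eta,\zeta$ respectively, when no confusion can arise.

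\subsection{High frequencies}

Let $\kappa=|\eta|+|\zeta|$ be large, and suppose that $|\sigma|\le\theta\kappa^{-4}$ for a small constant $\theta$. We show that $|\phi|\gtrsim\kappa^{-1}$. By symmetry we may assume that $a_1\le a_2$.

\medskip\noindent
\underline{The case $a_1=a_2$.} Here $\omega_2=\pm\omega_1$ as functions, and $\sigma=v_1(\eta)-v_1(\pm\zeta)$. On the ball of radius $\kappa$, the matrix $\nabla v_1$ is definite, with eigenvalues of modulus $\gtrsim\kappa^{-3}$. Hence $\zeta=\pm\eta+O(\theta/\kappa)$. Since $\phi$ is Lipschitz, it is within $O(\theta/\kappa)$ of $-\omega_0(0)$ for the lower sign, and of $2\omega_1(\eta)-\omega_0(2\eta)$ for the upper sign. The first number has modulus $1$. The second has modulus $\gtrsim\kappa^{-1}$ for large $\kappa$, because
\[
4\omega_1(\eta)^2-\omega_0(2\eta)^2=3+4(a_1^2-a_0^2)|\eta|^2.
\]

\noindent
\underline{The case $a_1<a_2$.} Here $|v_2(\zeta)|\le a_1+|\sigma|$ stays away from $a_2$, so $\zeta$ is bounded. If the functions $\omega_0$ and $\omega_1$ differ, in speed or in sign, then $|\phi|\gtrsim\kappa$. If they coincide, Taylor's formula and \eqref{ident} give
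\[
\phi=\omega_2(\zeta)-\zeta\cdot v_1(\eta)+O(\kappa^{-1})=\frac1{\omega_2(\zeta)}+O(\kappa^{-1}),
\]
so $|\phi|\gtrsim1$.

\medskip
We conclude that $|\phi|+|\sigma|\gtrsim\kappa^{-4}$ for large $\kappa$. In particular, $\mathcal R=\{\phi=0,\ \sigma=0\}$ is compact.

\subsection{Resonant points}

At a point of $\mathcal R$ we have $v_1=v_2=:v$ and $\omega_0=\omega_1+\omega_2$.

\medskip\noindent
\underline{The velocity $v_0$ differs from $v$.} Otherwise, subtracting $v\cdot\xi=v\cdot\eta+v\cdot\zeta$ from $\omega_0=\omega_1+\omega_2$ and using \eqref{ident}, we would get $\omega_0^{-1}=\omega_1^{-1}+\omega_2^{-1}$. The product of these two relations is $\omega_1/\omega_2+\omega_2/\omega_1=-1$, which is impossible for real numbers.

\medskip\noindent
\underline{The matrix $\partial_\eta\sigma=\nabla v_1+\nabla v_2$ is invertible.} By \eqref{ident}, its eigenvalues are $a_1^2/\omega_1^n+a_2^2/\omega_2^n$ with $n=1,3$. The quantity
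\[
a_j^2/|\omega_j|^n=a_j^2\big(1-|v|^2/a_j^2\big)^{n/2}
\]
is strictly increasing in $a_j$. So an eigenvalue can vanish only if $a_1=a_2$ and $\omega_1=-\omega_2$. This would force $\omega_0=0$, whereas $|\omega_0|\ge1$.

\subsection{Choice of the balls}

Take a small closed ball around each point of $\mathcal R$. Property (ii) holds on it by continuity. Its slices are convex, and the derivative of $\sigma$ along them is close to a fixed invertible matrix: $\nabla v_1+\nabla v_2$ if $\xi$ is constant, and $\nabla v_1$ if $\zeta$ is constant. Thus $\eta\mapsto\sigma$ is bi-Lipschitz on each slice, with uniform constants. If $\eta_*$ minimizes $|\sigma|$ on the slice, then
\[
2|\sigma(\eta)|\ge|\sigma(\eta)-\sigma(\eta_*)|\gtrsim|\eta-\eta_*|,
\]
which is (iii). The interiors of finitely many of these balls cover $\mathcal R$. Outside them, (i) holds by compactness at bounded frequencies, and by the first subsection at high frequencies.\qed

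\end{document}
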